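\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\bar\nabla}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\spt}{spt}
\numberwithin{equation}{section}

\begin{document}
\title[Multiplicity one and Morse index]{Multiplicity one for mean curvature flows with bounded Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
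Consider a closed embedded mean curvature flow in $\R^{n+1}$, $n\ge3$, whose time slices have bounded Morse index. With no assumption on the mean curvature, we prove that every blow-up limit has multiplicity one and that every tangent flow is smooth outside a set of codimension seven. For $3\le n\le 6$, a local index bound is necessary and sufficient for the tangent flows at a point to be smooth with multiplicity one. In these dimensions, a singularity with bounded mean curvature forces logarithmic growth of the index along a sequence of times.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $n\ge 3$, $T<\infty$, and $\mathbf x:M^n\times[0,T)\to\R^{n+1}$ is a smooth family of embeddings of a closed manifold which solves
\begin{equation}\label{mcf}
\partial_t\mathbf x=-H\nu .
\end{equation}
We write $\nu$, $A$ and $H$ for the outward unit normal, the second fundamental form and the mean curvature of $M_t=\mathbf x(M,t)$. The flow extends past $T$ unless $|A|$ is unbounded \cite{Hui84}. Ilmanen \cite{Ilm95} conjectured that the blow-ups at a singularity have multiplicity one when $n=2$, and that they are smooth when $n\le6$. The related extension problem \cite{Man11} asks whether $H$ must be unbounded at a singular time.

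For $n=2$, Ilmanen proved that tangent flows have smooth support, Li and Wang \cite{LW19} solved the extension problem, and Bamler and Kleiner \cite{BK23} proved that all blow-up limits have multiplicity one. Sun, Wang and Xue \cite{SWX26} recently gave another proof for tangent flows. All of these arguments use the Gauss--Bonnet formula.

For $n\ge7$, tangent flows can be singular minimal cones by Vel\'azquez \cite{Vel94}, and $H$ can stay bounded by Stolarski \cite{Sto23}.

For $3\le n\le6$, multiplicity one, smoothness and the extension problem are open. Vishwamitra \cite{Vis26} extends the flow when $H$ and $\nabla H$ are bounded. Two other results are closest to ours. Han \cite{Han25} assumes that both $H$ and the Morse index of $M_t$ are bounded. He proves that the tangent flows are stable minimal cones of multiplicity one and that the singular set at time $T$ has Minkowski dimension at most $n-7$. Han and Wang \cite{HW26a,HW26b} assume that $\int_{M_t}|A|^n$ is bounded, and prove that the tangent flows are smooth, unique and of multiplicity one.

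We show that the index bound alone controls the blow-ups. For a hypersurface $\Sigma$ and an open set $U\subset\R^{n+1}$, let $\ind(\Sigma;U)$ be the largest dimension of a subspace of $C_c^\infty(\Sigma\cap U)$ on which $\int(|\nabla f|^2-|A|^2f^2)$ is negative definite. Put $\ind(\Sigma)=\ind(\Sigma;\R^{n+1})$. A \emph{limit flow} is a Brakke limit, for $t<0$, of flows
\[
\lambda_i\bigl(M_{t_i+\lambda_i^{-2}t}-x_i\bigr),\qquad \lambda_i\to\infty,\quad t_i\le T,\quad t_i\to T.
\]
If $(x_i,t_i)=(x_0,T)$ for all $i$, it is a \emph{tangent flow} at $(x_0,T)$, and it has the form $\sqrt{-t}\,V$ for an integral varifold $V$. A set of negative dimension is understood to be empty.

\begin{theorem}[Main theorem]\label{main}
Let $n\ge3$, and suppose that the closed embedded flow \eqref{mcf} satisfies
\begin{equation}\label{global}
\sup_{0\le t<T}\ind(M_t)<\infty .
\end{equation}
\begin{enumerate}
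\item Outside a closed set of parabolic Hausdorff dimension at most $n-3$, every limit flow is smooth, and the convergence to it is smooth with multiplicity one.
\item For every tangent flow $\sqrt{-t}\,V$, the varifold $V$ is a smooth embedded hypersurface of multiplicity one outside a closed set of Hausdorff dimension at most $n-7$. The rescaled slices converge smoothly outside that set.
\item There is a compact set $\CS$ of upper Minkowski dimension at most $n-3$ outside which $M_t$ converges smoothly, with multiplicity one, to a hypersurface $M_T$.
\item If in addition $\sqrt{T-t}\,\max_{M_t}|H|\to0$ as $t\to T$, then each $V$ in \textup{(2)} is a stable minimal cone, and $\CS$ has upper Minkowski dimension at most $n-7$. For $n\le6$ the flow then extends past $T$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{Han25} is the case $\sup|H|<\infty$. Unlike that theorem, parts (1)--(3) apply to flows which do become singular in low dimensions. The proof uses \eqref{global} only to bound the number of disjoint open sets in which $M_t$ is unstable. By the Michael--Simon inequality, each such set carries a definite amount of $\int|A|^n$. So the proof also covers the flows of \cite{HW26a,HW26b}.
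\end{remark}

In low dimensions the extension statement becomes a linear estimate.

\begin{corollary}\label{cor}
Let $3\le n\le6$ and assume \eqref{global}. There is a constant $C$, depending on the flow, such that
\[
\max_{M\times[0,t]}|A|\le C\max_{M\times[0,t]}|H|\qquad\text{for all }t<T .
\]
If $T$ is a singular time, then $\liminf_{t\to T}\sqrt{T-t}\,\max_{M_t}|H|>0$.
\end{corollary}

For the tangent flows at one point, only the index at the parabolic scale matters. When $n\le6$ this gives an exact criterion.

\begin{theorem}\label{local}
Let $x_0\in\R^{n+1}$, and suppose that
\begin{equation}\label{loc}
\sup_{0\le t<T}\ind\bigl(M_t;B_{K\sqrt{T-t}}(x_0)\bigr)<\infty\qquad\text{for every }K>0.
\end{equation}
Then Theorem \ref{main}\textup{(2)} holds for the tangent flows at $(x_0,T)$. For $3\le n\le6$, condition \eqref{loc} holds if and only if all tangent flows at $(x_0,T)$ are smooth and embedded with multiplicity one.
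\end{theorem}

One can instead keep Han's bound on $H$ and allow the index to grow.

\begin{theorem}\label{log}
Let $3\le n\le6$. If $\sup|H|<\infty$ and $T$ is a singular time, then
\[
\limsup_{t\to T}\frac{\ind(M_t)}{|\log(T-t)|}\ge c>0,
\]
where $c$ depends only on $n$ and the area ratios of $M_0$.
\end{theorem}

We do not settle the conjecture of \cite{Han25} that no such singularity exists. Finally, for multiplicity one the exponent $n$ in \cite{HW26b} can be lowered to any exponent above $2$.

\begin{theorem}\label{Lq}
Let $q>2$ and $x_0\in\R^{n+1}$. Suppose that for every $K>0$,
\[
\limsup_{r\to0}\;r^{q-n-2}\int_{T-2r^2}^{T-r^2}\int_{M_t\cap B_{Kr}(x_0)}|A|^q<\infty .
\]
Then every tangent flow at $(x_0,T)$ has multiplicity one almost everywhere.
\end{theorem}

As in \cite{LW19,BK23,Han25,HW26b}, the reason for multiplicity one is that the gap between two sheets grows relative to the parabolic scale. Without a bound on $H$, the Schoen--Simon sheeting theorem \cite{SS81} used in \cite{Han25} is unavailable. We therefore never decompose the flow into sheets, and we prove multiplicity one before any regularity of the limit. Adjacent sheets have opposite normals, so we estimate the distance between points $x,y$ with $\nu(x)\cdot\nu(y)\le0$, allowing an exceptional set of small area. The alternation of normals and the heat equation along the flow are also used in \cite{SWX26}, together with a monotone extension energy.

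Our argument has two steps. First, outside a set of small parabolic capacity, the tangent planes are close to a smooth ambient field. Here we use the stability radius, as in Song \cite{Son19}, and we test stability with a function of the tilt, as in \cite{SS81} and Bellettini \cite{Bel25}. The error terms involving $H$ are absorbed by the decrease of area along the flow.

Second, a two-point maximum principle shows that the distance between opposite normals drops by at most a fixed factor, however much the scale decreases in one step. Two-point methods for this flow go back to Huisken \cite{Hui98} and Andrews \cite{And12}. The use of a concave power and a reflected frame follows Ishii and Lions \cite{IL90}. We apply them to an anisotropic distance built from the ambient field.

\medskip
\noindent\textbf{Structure of this paper:} Section \ref{s2} collects facts on varifolds, stability and the flow. Section \ref{s3} controls the tangent planes. Section \ref{s4} proves the separation estimate and all the results above except Theorem \ref{log}, which is proved in Section \ref{s5}. Appendix \ref{sA} proves a lemma on hypersurfaces of small total curvature.

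\section{Preliminaries}\label{s2}

A \emph{closed hypersurface} $\Sigma$ is always smooth, compact and embedded. Its normal $\nu$ points out of the bounded open set whose boundary is $\Sigma$ and which lies on one side of $\Sigma$. A \emph{flow} is a mean curvature flow of closed hypersurfaces. We write $|E|$ for the area of $E\subset\Sigma$, and for $\int|E\cap M_t|\,dt$ when $E$ is a space-time set. The symbols $\nabla$ and $\bn$ denote intrinsic and ambient derivatives, and $B_r=B_r(0)$. By Huisken's monotonicity formula \cite{Hui90}, there is $D$, depending only on $n$ and the area ratios of $M_0$, such that all slices of \eqref{mcf} and all their rescalings satisfy
\begin{equation}\label{area}
|\Sigma\cap B_r(x)|\le Dr^n\qquad\text{for all }x\in\R^{n+1},\ r>0 .
\end{equation}
We assume \eqref{area} for every closed hypersurface below. Constants may always depend on $n$ and $D$.

\subsection{Integral varifolds}

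We use Allard's compactness theorem \cite{All72}: integral varifolds with locally bounded mass and first variation subconverge to an integral varifold.

\begin{lemma}\label{planes}
Let $\Sigma_i$ be closed hypersurfaces with $\int_{\Sigma_i\cap B_K}|A|\to0$ for every $K$. Then a subsequence converges to an integral varifold whose support is a finite, possibly empty, union of parallel hyperplanes.
\end{lemma}

We prove this in Appendix \ref{sA}. The next lemma bounds the area of the set of large tilt.

\begin{lemma}\label{steep}
Let $0<b<b'<1$. There are $m_0,C>0$ with the following property. Let $\Sigma$ be a closed hypersurface and $e$ a unit vector, and suppose that $m:=|\Sigma\cap B_2\cap\{|\nu\cdot e|\le b'\}|\le m_0$. Then
\[
|\Sigma\cap B_1\cap\{|\nu\cdot e|\le b\}|\le C m^{\frac1{n-1}}\int_{\Sigma\cap B_2}|A|^2 .
\]
\end{lemma}

\begin{proof}
Put $E=\int_{\Sigma\cap B_2}|A|^2$ and
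\[
v=\min\Bigl\{1,\ 2-|x|,\ \frac{b'-|\nu\cdot e|}{b'-b}\Bigr\},\qquad \mu(s)=|\{v>s\}| .
\]
Then $\mu(0)\le m$ and $|\nabla v|\le C(1+|A|)$. The Michael--Simon inequality \cite{MS73} states that $\|f\|_{L^{n/(n-1)}}\le C\int(|\nabla f|+|Hf|)$. For $f=(v-s)_+$, $s\ge0$ and $h>0$, it gives
\begin{equation}\label{DG}
h\,\mu(s+h)^{\frac{n-1}n}\le C\int_{\{v>s\}}(1+|A|)\le C\bigl(\mu(s)+\sqrt{E\mu(s)}\bigr).
\end{equation}
Suppose that $\mu(\frac12)>E$. Then $\mu(s+h)\le(C\mu(s)/h)^{n/(n-1)}$ for $s\le\frac12$. If $m_0$ is small, De Giorgi's iteration along $s_k=\frac12(1-2^{-k})$ gives $\mu(\frac12)=0$, a contradiction. Hence $\mu(\frac12)\le\min\{E,m\}$, and \eqref{DG} yields
\[
\mu(\tfrac34)\le C\bigl(E\mu(\tfrac12)\bigr)^{\frac n{2n-2}}\le CEm^{\frac1{n-1}} .
\]
The set to be estimated lies in $\{v=1\}$.
\end{proof}

\subsection{Stability and Morse index}

We call $\Sigma$ \emph{stable} in $U$ if $\ind(\Sigma;U)=0$, whether or not $\Sigma$ is minimal. If $\ind(\Sigma;U)\le I$, then $\Sigma$ cannot be unstable in $I+1$ disjoint open subsets of $U$.

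\begin{definition}
A Borel function $W\ge0$ on a closed hypersurface $\Sigma$ is a \emph{stabilizing potential} if every Lipschitz function $f$ on $\Sigma$ satisfies
\begin{equation}\label{pot}
\int_\Sigma|A|^2f^2\le\int_\Sigma\bigl(|\nabla f|^2+Wf^2\bigr).
\end{equation}
A stabilizing potential for a flow is a Borel function which has this property on every slice.
\end{definition}

The function $W=|A|^2$ is always a stabilizing potential. An index bound provides one which is better than integrable, because $n\ge3$.

\begin{lemma}\label{indexpot}
Every flow has a stabilizing potential $W$ such that, for all $K\ge1$ and all $t$,
\[
\ind(M_t;B_{K+1})\le I\quad\Longrightarrow\quad\int_{M_t\cap B_K}W^{5/4}\le C(K,I).
\]
In particular, a local index bound on a slice gives a local bound on $\int|A|^2$.
\end{lemma}

\begin{proof}
Let $\varrho(x,t)$ be the supremum of all $r\le1$ such that $M_t$ is stable in $B_r(x)$. This function is positive and $1$-Lipschitz in $x$. It is upper semicontinuous in $(x,t)$, since instability is an open condition.

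Fix $t$. A Whitney covering gives a locally finite family of smooth functions $\chi_j$, each supported in a ball where $M_t$ is stable, with $\sum\chi_j^2=1$ and $\sum|\bn\chi_j|^2\le C_n\varrho^{-2}$. Then
\[
\int|A|^2f^2\le\sum_j\int|\nabla(\chi_jf)|^2=\int\Bigl(|\nabla f|^2+f^2\sum_j|\nabla\chi_j|^2\Bigr),
\]
so $W=C_n\varrho^{-2}$ is a stabilizing potential.

For $r\le1$, a $2r$-separated subset of $B_K\cap\{\varrho<r\}$ gives disjoint unstable balls in $B_{K+1}$, so it has at most $I$ points. Therefore $|M_t\cap B_K\cap\{\varrho<r\}|\le ID(2r)^n$. Since $5/2<n$, the bound on $W$ follows. For the last assertion, insert a cutoff function in \eqref{pot}.
\end{proof}

\begin{lemma}[Simons \cite{Sim68}]\label{simons}
Let $3\le k\le6$, and let $\Gamma^{k-1}\subset S^k$ be a closed embedded minimal hypersurface which is not totally geodesic. If $\sigma<e^{-\pi}$, the cone over $\Gamma$ is unstable in $\{\sigma<|x|<1\}$.
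\end{lemma}

Indeed, Simons proved that the first eigenvalue of $-\Delta_\Gamma-|A|^2$ is at most $-(k-1)$. One multiplies the eigenfunction by $r^{1-k/2}\sin(\pi\log r/\log\sigma)$ and uses $k-1-(k-2)^2/4\ge1$.

\subsection{Mean curvature flow}

Write $\Box=\partial_t-\Delta$. Along a flow,
\begin{equation}\label{evol}
\Box\nu=|A|^2\nu,\qquad\partial_t\,d\mu=-H^2d\mu,\qquad\Box\phi=\partial_t\phi-\operatorname{tr}_{TM_t}\bn^2\phi
\end{equation}
for every ambient function $\phi(x,t)$. Let $\Phi_{y,s}(x,t)=(4\pi(s-t))^{-n/2}e^{-|x-y|^2/4(s-t)}$. For $f\ge0$ we have (see \cite{Eck04})
\begin{equation}\label{mono}
\frac d{dt}\int_{M_t}f\le\int_{M_t}\Box f,\qquad
\frac d{dt}\int_{M_t}f\,\Phi_{y,s}\le\int_{M_t}(\Box f)\,\Phi_{y,s}.
\end{equation}
The \emph{Gaussian density} at $(y,s)$ is the limit of $\int_{M_t}\Phi_{y,s}$ as $t\uparrow s$.

Every sequence of flows subconverges to an integral Brakke flow \cite{Ilm94}. The area measures converge at every time, and for almost every time a further subsequence converges as varifolds. If $\int\Phi_{y,0}$ is constant for $t<0$ on the limit, then the limit is \emph{self-similar} about $(y,0)$. This means that it equals $y+\sqrt{-t}\,V$, where $V$ is an integral varifold with mean curvature vector $-x^\perp/2$. If $V$ is also stationary, then it is a cone and the limit is static.

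The \emph{spine} of $V$ is the largest linear subspace whose translations preserve $V$. If a limit is self-similar about both $(y,0)$ and $(y',0)$, then $y-y'$ lies in the spine \cite{Whi97}. Tangent flows of Brakke flows are always considered at negative times only.

\begin{theorem}[White \cite{Whi05}]\label{white}
There is $\eps_W=\eps_W(n)>0$ such that a smooth proper solution of \eqref{mcf} whose Gaussian density ratios in a parabolic ball are below $1+\eps_W$ satisfies a uniform curvature estimate in a smaller ball. In particular:
\begin{enumerate}
\item If a limit of flows has Gaussian density below $1+\eps_W$ at a point interior to its time interval, then the convergence near that point is smooth with multiplicity one.
\item Let $\CS$ be the compact set of points $x$ such that the flow \eqref{mcf} has Gaussian density at least $1+\eps_W$ at $(x,T)$. Outside $\CS$, the slices $M_t$ converge smoothly with multiplicity one as $t\to T$.
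\end{enumerate}
\end{theorem}

\begin{theorem}[Stratification \cite{Whi97}]\label{strat}
\leavevmode
\begin{enumerate}
\item Let $V$ be an integral varifold with locally bounded mean curvature. Outside a set of Hausdorff dimension at most $k$, each point of its support has a tangent cone whose spine has dimension at least $k+1$.
\item Consider an integral Brakke flow with bounded area ratios. Outside a set of parabolic Hausdorff dimension at most $k$, each point of its support has a tangent flow which either has a spine of dimension at least $k+1$, or is a static cone with a spine of dimension at least $k-1$.
\end{enumerate}
\end{theorem}

\section{Alignment of the tangent planes}\label{s3}

Fix $R=8n$ and a small constant $\vartheta=\vartheta(n)>0$. The only restrictions on $\vartheta$ come from the proof of Lemma \ref{twopoint}.

\begin{definition}\label{aligned}
Let $\tau\in[-\frac12,0]$. A flow on $[-2,\tau]$ is \emph{$(\rho,\eps)$-aligned} if there are a smooth field $P(x,t)$ of symmetric matrices on $\R^{n+1}\times\R$ and a smooth function $u\ge0$ on the flow such that:
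\begin{enumerate}
\item $0\le P\le\mathrm{Id}$ and $\rho|\bn P|+\rho^2(|\bn^2P|+|\partial_tP|)\le1$;
\item $u=0$ at $t=-2$, and $\int_{-2}^\tau\int_{M_t}|\Box u|<\eps$;
\item $|P-\nu\otimes\nu|\le\vartheta$ at each point of the flow in $B_R\times[-1,\tau]$ where $u<1$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{align}
Given $p>1$ and $\Lambda,\eps>0$, there is $\rho>0$ such that a flow on $[-2,\tau]$ is $(\rho,\eps)$-aligned whenever it has a stabilizing potential with
\[
\int_{-2}^\tau\int_{M_t\cap B_{R+2}}W^p\le\Lambda .
\]
\end{theorem}

Choose $b_1\in(0,1)$ such that unit vectors with $|\nu\cdot e|\ge b_1$ satisfy $|\nu\otimes\nu-e\otimes e|\le\vartheta$. Then choose $\beta\in(1,2)$ so close to $1$ that
\[
\kappa:=\beta^2\,\frac{n+1}{n+2}<1,\qquad b:=\sin\frac\pi{2\beta}>b_1 .
\]

\subsection{A parabolic tilt inequality}

For a unit vector $e$, set
\[
\psi_e=\max\bigl\{\cos(\beta\arcsin(\nu\cdot e)),\,0\bigr\}.
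\]
This function is positive exactly where $|\nu\cdot e|<b$.

\begin{lemma}\label{tilt}
Let $W$ be a stabilizing potential for a flow, and let $\phi(x,t)\ge0$ be a smooth ambient function. Then, for almost every $t$,
\[
\frac d{dt}\int_{M_t}\psi_e^2\phi^2+2(1-\kappa)\int_{M_t}|A|^2\psi_e^2\phi^2
\le C\int_{M_t}\psi_e^2\bigl(W\phi^2+|\bn\phi|^2+\phi|\partial_t\phi|\bigr).
\]
\end{lemma}

\begin{proof}
Let $\lambda_1$ be a principal curvature of largest absolute value. The Cauchy--Schwarz inequality, applied to $\lambda_1=\sqrt2\cdot\frac H{\sqrt2}-\sum_{i\ge2}\lambda_i$, gives $\lambda_1^2\le(n+1)(\frac12H^2+|A|^2-\lambda_1^2)$. Hence
\begin{equation}\label{kato}
2\beta^2\lambda_1^2\le\kappa\,(2|A|^2+H^2).
\end{equation}

Put $w=\nu\cdot e$ and $\psi=\psi_e$. The function $\Psi(w)=\cos(\beta\arcsin w)$ satisfies $w\Psi'\le0$ and $(1-w^2)\Psi''=w\Psi'-\beta^2\Psi$. Since $\nabla w=A(e^\top)$, we can write $|\nabla w|^2=(1-w^2)k^2$ with $k^2\le\lambda_1^2\le|A|^2$. Where $|w|<b$, \eqref{evol} gives
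\[
\Box\psi=w\Psi'|A|^2-\Psi''|\nabla w|^2=w\Psi'(|A|^2-k^2)+\beta^2k^2\psi\le\beta^2\lambda_1^2\psi .
\]
The function $\psi^2$ is $C^{1,1}$, so $\Box\psi^2\le2\beta^2\lambda_1^2\psi^2-2|\nabla\psi|^2$ almost everywhere.

Let $f=\psi\phi$. Integration by parts gives
\[
\int\phi^2(\Delta\psi^2-2|\nabla\psi|^2)=-2\int|\nabla f|^2+2\int\psi^2|\nabla\phi|^2 .
\]
Together with \eqref{kato} and $\partial_td\mu=-H^2d\mu$, this yields
\begin{align*}
\frac d{dt}\int f^2\le{}&\int\bigl(-2|\nabla f|^2+2\kappa|A|^2f^2-(1-\kappa)H^2f^2\bigr)\\
&+\int\bigl(2|H|f\psi|\bn\phi|+2\psi^2|\bn\phi|^2+2\psi^2\phi|\partial_t\phi|\bigr).
\end{align*}
Absorb the term containing $|H|f$ into $(1-\kappa)H^2f^2$ by Young's inequality, and apply \eqref{pot} to $f$.
\end{proof}

\subsection{Flat cylinders}

\begin{lemma}\label{flat}
For every $\eta>0$ there is $K\ge3$ with the following property. Suppose that a flow on $[-2,s]$, $0\le s\le1$, satisfies $\int_{-2}^{-1}\int_{M_t\cap B_K}|A|\le1/K$. Then there is a unit vector $e$ such that
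\begin{equation}\label{flatineq}
|M_t\cap B_1\cap\{|\nu\cdot e|\le b\}|\le\eta\int_{M_t\cap B_3}|A|^2\qquad\text{for all }t\in[-1,s].
\end{equation}
\end{lemma}

\begin{proof}
Suppose that flows $M^i_t$ are counterexamples with $K=i$. Choose $s_i\in[-2,-1]$ with $\int_{M^i_{s_i}\cap B_i}|A|\le1/i$. By Lemma \ref{planes}, a subsequence of $M^i_{s_i}$ converges to a varifold supported in $\Pi=\{x:x\cdot e\in F\}$, for some unit vector $e$ and finite set $F\subset\R$.

For this $e$, inequality \eqref{flatineq} fails at some time $t_i$. In particular $\int_{M^i_{t_i}\cap B_3}|A|^2\le D/\eta$. So a subsequence of $M^i_{t_i}$ converges in $B_3$ to an integral varifold $V$.

We claim that $V$ is supported in $\Pi$. Let $(c,c')$ be a bounded interval disjoint from $F$. Put $h(y)=\sin^4\bigl(\pi\frac{y-c}{c'-c}\bigr)$ on this interval, and $h=0$ elsewhere. Then $h''\ge-Ch$, so $\Box\,h(x\cdot e)=-h''|e^\top|^2\le Ch$. By \eqref{mono} and \eqref{area},
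\[
\int_{M^i_{t_i}}h(x\cdot e)\,\Phi_{0,2}\le \exp(3C)\int_{M^i_{s_i}}h(x\cdot e)\,\Phi_{0,2}\to0 .
\]
This proves the claim.

Since $V$ is rectifiable, its tangent plane is $e^\perp$ almost everywhere. Thus, with $b'=(1+b)/2$, the area of $M^i_{t_i}\cap B_2\cap\{|\nu\cdot e|\le b'\}$ tends to zero. By Lemma \ref{steep}, \eqref{flatineq} holds at time $t_i$ for large $i$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{align}}

Let $\eta\in(0,1)$ be small, and take $K$ from Lemma \ref{flat}. In this proof, $C$ may depend on $p$ and $\Lambda$ but not on $\eta$ or $K$, while $C_K$ may also depend on $K$. Inserting a cutoff function in \eqref{pot} gives
\begin{equation}\label{L2}
\int_{-2}^\tau\int_{M_t\cap B_{R+1}}|A|^2\le C .
\end{equation}

\emph{Step 1. Choice of a scale.}
For each dyadic $r\le1/K$, choose a maximal subset $\{(x_j,s_j)\}$ of $\bar B_R\times[-1,\tau]$ which is $r/2$-separated in the parabolic distance $\max\{|x-x'|,|t-t'|^{1/2}\}$. Put
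\[
Q_j(a)=B_{ar}(x_j)\times(s_j-a^2r^2,s_j+a^2r^2).
\]
The sets $Q_j(\frac12)$ cover $\bar B_R\times[-1,\tau]$, and the overlap of the sets $Q_j(a)$ is bounded in terms of $n$ and $a$. Call $j$ \emph{flat} if
\[
\int_{s_j-2r^2}^{s_j-r^2}\int_{M_t\cap B_{Kr}(x_j)}|A|\le\frac{r^{n+1}}K,
\]
and let $N(r)$ be the number of indices which are not flat.

Set $c=(2DK^{n+1})^{-1}$. The region where $r|A|\le c$ contributes at most $r^{n+1}/(2K)$ to the last integral. Therefore
\[
N(r)\,r^n\le C_K\int_{-2}^\tau\int_{M_t\cap B_{R+1}}\frac{|A|}r\,\mathbf 1_{\{r|A|>c\}} .
\]
The sum of the integrands over all dyadic $r$ is at most $2|A|^2/c$. So \eqref{L2} gives $\sum_rN(r)r^n\le C_K$. Among the first $\lceil C_K/\eta\rceil$ dyadic scales there is one with $N(r)r^n\le\eta$, and we fix it. This $r$ has a positive lower bound independent of the flow.

\emph{Step 2. The set of large tilt.}
For flat $j$, let $e_j$ be the vector given by Lemma \ref{flat} after rescaling. For the other $j$, let $e_j$ be any unit vector. Let $E_j$ be the set of points of the flow in $Q_j(1)$ where $|\nu\cdot e_j|\le b$. By \eqref{flatineq} and \eqref{L2},
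\begin{equation}\label{Ej}
\sum_j|E_j|\le C\eta r^2+2Dr^{n+2}N(r)\le C\eta r^2 .
\end{equation}
Apply Lemma \ref{tilt} with $e=e_j$ and a cutoff function which is supported in $Q_j(1)$ and equal to one on $Q_j(\frac34)$. Integrate in time and sum over $j$. H\"older's inequality, \eqref{Ej} and bounded overlap give
\begin{equation}\label{energy}
\sum_j\iint_{Q_j(3/4)}|A|^2\psi_{e_j}^2\le C\sum_j\iint_{E_j}(r^{-2}+W)\le C\eta^{1-1/p}.
\end{equation}

\emph{Step 3. Construction of $u$ and $P$.}
Take $\chi\in C_c^\infty(-b,b)$ with $\chi\ge0$ and $\chi=1$ on $[-b_1,b_1]$. Take cutoff functions $\zeta_j$ which are supported in $Q_j(\frac34)$ and equal to one on $Q_j(\frac23)$. Take also functions $\pi_j\ge0$, supported in $Q_j(\frac23)$, whose sum is at most one everywhere and equals one on $\bar B_R\times[-1,\tau]$. All of these have the usual derivative bounds at scale $r$. Define
\[
u=\sum_j\zeta_j\,\chi(\nu\cdot e_j),\qquad P=\sum_j\pi_j\,e_j\otimes e_j .
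\]
Property (1) of Definition \ref{aligned} holds with $\rho=r/C$.

The $j$th term of $u$ is supported in $E_j\cap Q_j(\frac34)$, and $\psi_{e_j}\ge1/C$ on its support. By \eqref{evol}, applying $\Box$ to this term gives a function bounded by $C(r^{-2}+|A|^2)$. Thus \eqref{Ej} and \eqref{energy} imply $\iint|\Box u|\le C\eta^{1-1/p}$, and (2) holds for small $\eta$.

If $u<1$ at a point, then every $j$ with $\pi_j\ne0$ there has $\zeta_j=1$, and hence $|\nu\cdot e_j|>b_1$. This gives (3). \qed

\section{Multiplicity-one convergence of the rescaled flows}\label{s4}

\subsection{Separation of opposite normals}

\begin{definition}
A closed hypersurface $\Sigma$ is \emph{$(a,m)$-separated} in an open set $U$ if there is a closed set $Z\subset\Sigma$ with $|Z|<m$ such that
\[
\nu(x)\cdot\nu(y)>0\qquad\text{for all }x,y\in(\Sigma\cap U)\setminus Z\text{ with }|x-y|<a .
\]
It is \emph{$\delta$-separated at $(x,r)$} if it is $(\delta r,r^n/16)$-separated in $B_{Rr}(x)$.
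\end{definition}

\begin{lemma}\label{mult}
Suppose that closed hypersurfaces $\Sigma_i$ converge to an integral varifold $V$ with multiplicity function $\theta$, and that they are all $(a,m)$-separated in $U$. Then
\[
\int_U(\theta-1)_+\,d\CH^n\le2m .
\]
In particular, if all $\Sigma_i$ are $\delta$-separated at $(0,r)$ and $V$ is a hyperplane through $0$ with constant multiplicity, then that multiplicity is one.
\end{lemma}

\begin{proof}
Let $Z_i$ be the exceptional sets, and let $\Omega_i$ be the region bounded by $\Sigma_i$. Push the area measures of $\Sigma_i\setminus Z_i$ and $Z_i$ forward by $x\mapsto(x,\nu(x))$. Along a subsequence they converge to measures $\alpha$ and $\alpha'$ on $U\times S^n$. Their projections $\bar\alpha,\bar\alpha'$ to $U$ satisfy $\bar\alpha+\bar\alpha'=\theta\CH^n$ and $\bar\alpha'(U)\le m$.

By separation, $\spt\alpha$ cannot contain both $(x,v)$ and $(x,-v)$. For $\alpha$-almost every $(x,v)$, the vector $v$ is one of the two unit normals of $V$ at $x$. Hence $\alpha$ is carried by a graph over $U$, and the projection of the vector measure $v\,d\alpha$ has total variation measure $\bar\alpha$.

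We may assume that $\Omega_i$ converges in $L^1_{\rm loc}$ to a set $\Omega$ of locally finite perimeter. Then $-\bn\mathbf 1_\Omega$ is the projection of $v\,d(\alpha+\alpha')$, so
\[
|\bn\mathbf 1_\Omega|\ge\bar\alpha-\bar\alpha'=\theta\CH^n-2\bar\alpha' .
\]
By De Giorgi's structure theorem, $|\bn\mathbf 1_\Omega|$ is $\CH^n$ restricted to the reduced boundary. Restricting to $\{\theta\ge1\}$ proves the inequality. The last assertion follows because an $n$-ball of radius $R=8n$ has volume greater than one.
\end{proof}

\subsection{A two-point maximum principle}

\begin{lemma}\label{twopoint}
Consider a flow on $[-1,\tau]$, a field $P$ satisfying Definition \ref{aligned}\textup{(1)}, and a number $0<a\le\vartheta\rho$. Let $z\ge0$ be a smooth function on the flow with $\Box z\ge0$. Assume that:
\begin{enumerate}
\item $|P-\nu\otimes\nu|\le\vartheta$ wherever $z<1$;
\item at $t=-1$, $\nu(x)\cdot\nu(y)>0$ whenever $z(x),z(y)<1$ and $|x-y|<a$.
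\end{enumerate}
Then at $t=\tau$, $\nu(x)\cdot\nu(y)>0$ whenever $z(x),z(y)\le\frac14$ and $|x-y|<a/512$.
\end{lemma}

\begin{proof}
Write $\xi=x-y$ and $q=|\xi|^2-P(x,t)\xi\cdot\xi\in[0,|\xi|^2]$. Define
\[
\ell_1=|\xi|,\qquad\ell_2=\tfrac14\Bigl(\sqrt q+\sqrt{16|\xi|^2-15q}\Bigr),\qquad\ell=\min\{\ell_1,\ell_2\}.
\]
The quotient $\ell_2/|\xi|$ is a concave function of $\sqrt q/|\xi|$, with values $1,1,\frac12$ at $0,\frac12,1$. Hence $\ell=\ell_1$ if $q\le|\xi|^2/4$, and $\ell=\ell_2$ otherwise. Moreover $|\xi|/2\le\ell\le|\xi|$.

The set $\mathcal K=\{(x,y,t):x,y\in M_t,\ \nu(x)\cdot\nu(y)\le0\}$ is compact, and $\xi\ne0$ on it. For $\epsilon>0$ put
\[
G=(2\ell/a)^{1/8}+z(x,t)+z(y,t)+\epsilon(t+1).
\]
It suffices to show that $G\ge1$ on $\mathcal K$. Indeed, letting $\epsilon\to0$ then gives $(2|\xi|/a)^{1/8}\ge\frac12$ at those points of $\mathcal K$ where $z(x),z(y)\le\frac14$.

Suppose that $G$ has a minimum below $1$ at $(x,y,t)\in\mathcal K$. Then $z(x),z(y)<1$ and $|\xi|<a$, so $t>-1$ by (2). By (1) and the bound on $\bn P$, the matrices $\nu\otimes\nu$ at $x$ and $y$ differ by at most $3\vartheta$. Since $\nu(x)\cdot\nu(y)\le0$, we obtain
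\[
|\nu(x)+\nu(y)|\le C\vartheta .
\]
In particular, all nearby pairs of points belong to $\mathcal K$.

Let $F=\ell_1^{1/8}$ if $q\le|\xi|^2/4$ at this point, and $F=\ell_2^{1/8}$ otherwise. Near the point, $F$ is a smooth function of the ambient variables $(x,y,t)$. Replacing $\ell^{1/8}$ by $F$ in $G$ preserves the local minimum.

Given orthonormal bases $\{e_i\}$ of $T_xM_t$ and $\{e_i'\}$ of $T_yM_t$, differentiate twice along the pairs of geodesics with initial velocities $(e_i,e_i')$. These second derivatives are nonnegative, and the time derivative is nonpositive. When we subtract their sum from the time derivative, the terms containing the mean curvature vectors cancel. We get
\[
0\ge(2/a)^{1/8}\,\mathcal DF+\Box z(x)+\Box z(y)+\epsilon,
\qquad
\mathcal DF:=\partial_tF-\sum_i\bn^2F\bigl((e_i,e_i'),(e_i,e_i')\bigr).
\]
We reach a contradiction by choosing the bases so that $\mathcal DF\ge0$.

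\emph{Case 1: $q\le|\xi|^2/4$.}
Let $\nu_0$ be the unit vector in the direction of $\nu(x)-\nu(y)$. Reflection in $\nu_0^\perp$ maps $\nu(x)$ to $\nu(y)$, and hence $T_xM_t$ to $T_yM_t$. Let $e_i'$ be the reflection of $e_i$. Then every $e_i-e_i'$ is a multiple of $\nu_0$. Also $(\xi\cdot\nu_0)^2\ge(\frac34-C\vartheta)|\xi|^2$. The second derivative of $|\xi|^{1/8}$ in the direction $\nu_0$ is
\[
\frac18|\xi|^{-15/8}\Bigl(1-\frac{15}8\,\frac{(\xi\cdot\nu_0)^2}{|\xi|^2}\Bigr),
\]
which is negative for small $\vartheta$. So $\mathcal DF\ge0$.

\emph{Case 2: $q>|\xi|^2/4$.}
Write $F=f(\xi,P(x,t))$. The function $f$ is homogeneous of degree $1/8$ in $\xi$. Its derivatives are bounded where $|\xi|=1$, $0\le P\le\mathrm{Id}$ and $q\ge\frac15$.

Write the projection of $\xi$ to $T_xM_t$ as $se_1$, with $s>0$ and $|e_1|=1$. Then $s^2\ge(\frac14-\vartheta)|\xi|^2$. Complete $e_1$ to an orthonormal basis of $T_xM_t$. Choose a rotation $O$ which maps $T_xM_t$ to $T_yM_t$ and satisfies $|O-\mathrm{Id}|\le C\vartheta$. Put $e_1'=-Oe_1$, and $e_i'=Oe_i$ for $i\ge2$.

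Since $|\xi|<\vartheta\rho$, the terms of $\mathcal DF$ which contain derivatives of $P$ are bounded by
\[
C|\xi|^{1/8}\bigl(\rho^{-2}+\rho^{-1}|\xi|^{-1}\bigr)\le C\vartheta|\xi|^{-15/8}.
\]
In the remaining term, replacing $P$ by $\nu(x)\otimes\nu(x)$ and $O$ by $\mathrm{Id}$ causes an error of the same size. Therefore
\[
\mathcal DF\ge-4\,\partial_s^2f_0-C\vartheta|\xi|^{-15/8},
\]
where
\[
f_0=\Bigl(\frac{s+\omega}4\Bigr)^{1/8},\qquad\omega=\sqrt{s^2+16(\xi\cdot\nu(x))^2}.
\]
We have $\partial_s\log(s+\omega)=1/\omega$, and $\omega^2=16|\xi|^2-15s^2\le(49+C\vartheta)s^2$. Hence
\[
\partial_s^2f_0=\frac{f_0}{8\omega^3}\Bigl(\frac\omega8-s\Bigr)\le-c|\xi|^{-15/8}
\]
for an absolute constant $c>0$. Thus $\mathcal DF>0$ if $\vartheta=\vartheta(n)$ is small.
\end{proof}

\begin{proposition}\label{propagate}
Suppose that a flow on $[-2,\tau]$ is $(\rho,\eps)$-aligned, and that $M_{-1}$ is $(a,\frac1{16})$-separated in $B_R$, where $a\le\vartheta\rho$. Then $M_\tau$ is $(a/512,8\eps)$-separated in $B_1$.
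\end{proposition}

\begin{proof}
We construct three nonnegative supersolutions of $\Box$.

Let $Z\subset M_{-1}$ be the exceptional set. Since $Z$ is closed, there is a smooth function on $M_{-1}$ which is at least $\mathbf 1_Z$ and has integral below $\frac1{16}$. Let $z_0$ solve $\Box z_0=0$ with these initial data. By \eqref{mono},
\[
z_0(\cdot,\tau)\le\tfrac1{16}\bigl(4\pi(\tau+1)\bigr)^{-n/2}\le\tfrac1{16}.
\]

Choose a smooth $g\ge|\Box u|$ with $\iint g<\eps$. Let $z_1$ solve $\Box z_1=g$ with $z_1=0$ at $t=-2$. Then $z_1\ge u$ by the maximum principle, and $\int_{M_\tau}z_1<\eps$ by \eqref{mono}. So the closed set $Z'=\{z_1(\cdot,\tau)\ge\frac18\}$ has area less than $8\eps$.

Finally, $z_2=R^{-2}(|x|^2+2n(t+1))$ satisfies $\Box z_2=0$. For $t\in[-1,\tau]$ it is at least one outside $B_R$ and at most $\frac1{16}$ in $B_1$.

The function $z=z_0+z_1+z_2$ satisfies the hypotheses of Lemma \ref{twopoint}, and $z\le\frac14$ on $(M_\tau\cap B_1)\setminus Z'$.
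\end{proof}

The loss factor $512$ does not depend on $\tau$, and so it can be outweighed by rescaling. Fix
\[
L=\max\{R,1024\},\qquad\eps_*=L^{-n}/128 .
\]
Taking $\tau=-L^{-2}$ in Proposition \ref{propagate} gives the following.

\begin{corollary}\label{step}
If a flow on $[-2,-L^{-2}]$ is $(\rho,\eps_*)$-aligned and $M_{-1}$ is $\delta$-separated at $(0,1)$, then $M_{-L^{-2}}$ is $2\min\{\delta,\vartheta\rho\}$-separated at $(0,1/L)$.
\end{corollary}

\begin{theorem}[Uniform separation]\label{uniform}
Let $\bar r=\sqrt T/(3L)$.
\begin{enumerate}
\item Under \eqref{global}, there is $\delta>0$ such that $M_s$ is $\delta$-separated at $(x,r)$ for all $x\in\R^{n+1}$, $r\le\bar r$ and $s\in[T-\bar r^2,T)$.
\item Under \eqref{loc}, for every $K$ there is $\delta>0$ such that the same holds provided that, in addition, $r\le\sqrt{T-s}$ and $|x-x_0|\le K\sqrt{T-s}$.
\end{enumerate}
\end{theorem}

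\begin{proof}
Put $\bar t=s+r^2$ and $r_k=L^kr$, and let $m$ be the first integer with $r_m\ge2\bar r$. Then $\bar t-2r_m^2\ge0$ and $\bar t-r_m^2\le T-3\bar r^2$. The flow is smooth, compact and embedded on $[0,T-3\bar r^2]$. Hence $M_{\bar t-r_m^2}$ is $\delta_1$-separated at $(x,r_m)$, with empty exceptional set, for some $\delta_1>0$ independent of $x,r,s$.

For $1\le k\le m$, we claim that $\ind(M_t;B_{(R+3)r_k}(x))$ is uniformly bounded for $t\in[\bar t-2r_k^2,\bar t-r_{k-1}^2]$. This is clear in case (1). In case (2), such times satisfy
\[
T-t\ge T-s-r^2+r_{k-1}^2\ge\max\{T-s,\,r_{k-1}^2\}.
\]
So the ball lies in $B_{K'\sqrt{T-t}}(x_0)$ with $K'=K+(R+3)L$, and \eqref{loc} applies.

By Lemma \ref{indexpot} and Theorem \ref{align}, the flow rescaled by $1/r_k$ about $(x,\bar t)$ is $(\rho,\eps_*)$-aligned on $[-2,-L^{-2}]$, with a uniform $\rho$. Apply Corollary \ref{step} for $k=m,\dots,1$ in turn. This proves the theorem with $\delta=\min\{\delta_1,\vartheta\rho\}$.
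\end{proof}

\subsection{Regularity of self-similar limits}

Call a Brakke flow on $(-\infty,0)$ \emph{tame} if it is a limit of flows $M^i_t$ with the following property. For each compact subset of $\R^{n+1}\times(-\infty,0)$ there are $I,\delta,r_0>0$ such that, for large $i$, all $(x,t)$ in that subset and all $r\le r_0$,
\[
\ind(M^i_t;B_r(x))\le I\qquad\text{and}\qquad M^i_t\text{ is $\delta$-separated at }(x,r).
\]
By Theorem \ref{uniform}, all limit flows are tame under \eqref{global}, and the tangent flows at $(x_0,T)$ are tame under \eqref{loc}. By a diagonal argument, tangent flows of tame flows are tame. By Lemma \ref{indexpot}, the slices $M^i_t$ have locally bounded $\int|A|^2$. So they converge as varifolds at every time, by Allard's theorem.

\begin{proposition}\label{regular}
\leavevmode
\begin{enumerate}
\item A tame static cone is stable on its regular part.
\item A nonzero tame static cone whose spine has dimension at least $n-6$ is a hyperplane of multiplicity one.
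\item If $\sqrt{-t}\,V$ is tame, then $V$ has the properties in Theorem \ref{main}\textup{(2)}.
\end{enumerate}
\end{proposition}

\begin{proof}
We begin with two observations.

First, let $\sqrt{-t}\,V$ be tame, and let $\BC$ be a tangent cone of $V$ at $y$. Since $\lambda(\sqrt{1-\lambda^{-2}t}-1)\to0$ as $\lambda\to\infty$, the static flow $\BC$ is a tangent flow at $(y,-1)$. So it is tame. If $\BC$ is a hyperplane of multiplicity one, then $M^i_{-1}\to V$ smoothly with multiplicity one near $y$, by Theorem \ref{white}.

Second, a tame static cone is stable on the part where it is smooth with multiplicity one. This is clear for a hyperplane. For any other cone, the dilates of one destabilizing function would give arbitrarily many destabilizing functions with disjoint supports in $B_{r_0}$. Smooth convergence would transfer them to $M^i_{-1}$, contradicting the index bound.

We prove (2) by induction on $k\le6$, where $n-k$ is the dimension of the spine. For $k=0$, use Lemma \ref{mult}. Suppose that $k\ge1$, and write the cone as $\BC=\BC_0\times\R^{n-k}$. Its tangent cones at points off the spine have larger spines. By induction and the first observation, the convergence is smooth with multiplicity one off the spine.

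We claim that $A=0$ there. For $k\le2$ the link of $\BC_0$ consists of points or great circles, so this is clear. For $3\le k\le6$ it follows from the second observation and Lemma \ref{simons}.

Thin neighborhoods of the spine have small area, and $\int|A|^2$ is locally bounded. By the Cauchy--Schwarz inequality, $\int_{M^i_{-1}\cap B_K}|A|\to0$ for every $K$. Lemma \ref{planes} now shows that the cone $\BC$ is supported on one hyperplane. Its multiplicity is constant, since $\BC$ is stationary. This contradicts $k\ge1$ and proves (2).

Part (3) follows from (2), the first observation and Theorem \ref{strat}(1). Part (1) follows from (3) and the second observation.
\end{proof}

\begin{lemma}\label{cylinder}
Assume \eqref{global}. A nonzero self-similar limit flow whose spine has dimension at least $n-2$ is a hyperplane of multiplicity one.
\end{lemma}

\begin{proof}
Write $V=\Gamma\times\R^{n-2}$. Its singular set is invariant under $\R^{n-2}$ and has dimension at most $n-7$, so it is empty. Thus the convergence is smooth with multiplicity one.

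If $V$ were unstable, translates of a destabilizing function would contradict \eqref{global}. So $V$ is stable, and therefore so is the surface $\Gamma$. Since $\Gamma$ has quadratic area growth, logarithmic cutoff functions give $A=0$. The shrinker equation then makes each component of $V$ a hyperplane through the origin. Since $V$ is embedded, there is only one.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part (2) is Proposition \ref{regular}(3).

For (1), apply Theorem \ref{strat}(2) with $k=n-3$. Tangent flows of limit flows are limit flows. By Lemma \ref{cylinder} and Proposition \ref{regular}(2), both alternatives in that theorem are hyperplanes of multiplicity one. Theorem \ref{white} gives the conclusion.

Under the extra hypothesis of (4), the mean curvature of rescalings centered at time $T$ tends to zero locally uniformly in $t<0$. Their self-similar limits are therefore static cones. These are stable by Proposition \ref{regular}(1). If $n\le6$ they are hyperplanes of multiplicity one, so the set $\CS$ of Theorem \ref{white}(2) is empty and the flow extends.

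It remains to bound the Minkowski dimension of $\CS$. We use the counting argument of Cheeger and Naber \cite{CN13}. Let $k=n-3$ for (3), and $k=n-7\ge0$ for (4). Put $\Theta(y,r)=\int_{M_{T-r^2}}\Phi_{y,T}$, which is bounded and nondecreasing in $r$.

We claim that for every $\eta\in(0,\frac12)$ there is $\sigma\in(0,1)$ with the following property. In any ball of radius $r\le\sigma^2$, the points $y\in\CS$ with
\begin{equation}\label{pinch}
\Theta(y,r/\sigma)-\Theta(y,\sigma r)\le\sigma
\end{equation}
lie within distance $\eta r$ of an affine $k$-plane.

If not, then along a sequence $\sigma\to0$ we can choose $k+2$ such points, each at distance at least $\eta r$ from the affine span of its predecessors. Rescale by $1/r$ about the first point, at time $T$. The limit flow is self-similar about $k+2$ affinely independent points, with Gaussian area at least $1+\eps_W$. Its spine has dimension at least $k+1$. This contradicts Lemma \ref{cylinder} in case (3), and Proposition \ref{regular}(2) in case (4).

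Let $r_j=\eta^j\sigma^2$. By monotonicity there is $N$ such that each $y\in\CS$ violates \eqref{pinch} for at most $N$ of the radii $r_j$. Classify the points of $\CS$ by their set of violations among $j<l$. There are at most $(l+1)^N$ classes.

Inside a ball of radius $r_j$, a class can be covered by $C_n\eta^{-k}$ balls of radius $r_{j+1}$ if $j$ is not a violation, and by $C_n\eta^{-n-1}$ such balls otherwise. Thus $\CS$ is covered by $C(l+1)^N(C_n\eta^{-k})^l$ balls of radius $r_l$, with $C$ independent of $l$. Its upper Minkowski dimension is at most $k+\log C_n/\log(1/\eta)$. Let $\eta\to0$. \qed

\subsection{Proofs of Corollary \ref{cor} and Theorems \ref{local} and \ref{Lq}}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that the estimate fails. Then there are points $(x_i,t_i)$ on the flow with
\[
\lambda_i:=|A|(x_i,t_i)=\max_{M\times[0,t_i]}|A|\ge i\max_{M\times[0,t_i]}|H| .
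\]
Since $H\not\equiv0$ on $M_0$, we have $\lambda_i\to\infty$ and $t_i\to T$. The rescaled flows have $|A|\le1$ and $H\to0$. A subsequence converges smoothly, possibly with multiplicity, to a static minimal hypersurface $\Sigma$ with $|A|(0)=1$.

A tangent cone of $\Sigma$ at infinity is again a static limit flow. By Proposition \ref{regular}(2), it is a hyperplane of multiplicity one. The monotonicity formula for stationary varifolds then shows that $\Sigma$ is flat, a contradiction.

For the second assertion, suppose that $x_0\in\CS$ and that $\sqrt{T-t_i}\max_{M_{t_i}}|H|\to0$ for some $t_i\to T$. A tangent flow at $(x_0,T)$ along $\lambda_i=(T-t_i)^{-1/2}$ is then a static cone. So it is a hyperplane of multiplicity one, which contradicts $x_0\in\CS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Under \eqref{loc}, the tangent flows at $(x_0,T)$ are tame, and Proposition \ref{regular}(3) applies.

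Conversely, suppose that they are all smooth and embedded with multiplicity one. By Theorem \ref{white}, every sequence $t_i\to T$ has a subsequence along which $(T-t_i)^{-1/2}(M_{t_i}-x_0)$ converges smoothly in $B_{2K}$. The index in $B_K$ is bounded along this subsequence. The index of $M_t$ is also bounded on compact subintervals of $[0,T)$. This proves \eqref{loc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Lq}]
Rescale the flow by $1/r$ about $(x_0,T)$. By hypothesis, $\iint|A|^q$ is bounded on each compact subset of $\{t<0\}$, uniformly for small $r$. So Theorem \ref{align} applies with $W=|A|^2$ and $p=q/2$. Iterating Corollary \ref{step}, as in Theorem \ref{uniform}, we find $\delta>0$ such that $M_{T-r^2}$ is $\delta$-separated at $(x_0,r)$ for all small $r$.

Given $K\ge2$ and $\eps>0$, apply Theorem \ref{align} and Proposition \ref{propagate} at scale $Kr$, with $\tau=-K^{-2}$. For small $r$, the hypersurface $r^{-1}(M_{T-r^2}-x_0)$ is then $(a,8K^n\eps)$-separated in $B_K$, where $a>0$ does not depend on $r$.

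If $\sqrt{-t}\,V$ is a tangent flow, then $V$ is a varifold limit of such hypersurfaces. Lemma \ref{mult} gives $\int_{B_K}(\theta-1)_+\,d\CH^n\le16K^n\eps$. Let $\eps\to0$, and then $K\to\infty$.
\end{proof}

\section{Growth of the index under a mean curvature bound}\label{s5}

In this section $3\le n\le6$. When $H$ is bounded, one time slice controls the flow at much earlier times. This lets us divide the index of one slice among many scales.

\subsection{A backward curvature estimate}

The first step below is a form of the two-sided pseudolocality theorem of \cite{LW19,Han25}.

\begin{lemma}\label{backward}
There are $\eta_0,C_0>0$ with the following property. Let $t_0\le t_*$, and suppose that a flow on $[t_0-\rho^2,t_*]$ satisfies $(t_*-t_0+\rho^2)\sup|H|\le\eta_0\rho$. If $M_{t_*}$ is stable in $B_\rho(x)$, then
\[
\rho|A|+\rho^2|\nabla A|\le C_0\qquad\text{in }B_{\rho/4}(x)\times[t_0,t_*].
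\]
\end{lemma}

\begin{proof}
Scale so that $\rho=1$. Then $|H|\le\eta_0$. Over the whole time interval, points move by at most $\eta_0$, and the area element changes by a factor of at most $e^{\eta_0^2}$.

\emph{Step 1.} Assume, in place of stability, that $|A|\le1$ on $M_{t_*}\cap B_1(x)$. We show that $|A|\le C$ in $B_{1/2}(x)\times[t_0-\frac12,t_*]$ if $\eta_0$ is small.

Let $\mathbf x(p,t)$ be a point of this region, and put $y=\mathbf x(p,t_*)$. Let $U\subset M$ be the component containing $p$ of $\mathbf x(\cdot,t_*)^{-1}(B_c(y))$. Given $\eps>0$, choose $c=c(n,\eps)$ so small that $U$ has area at most $(1+\eps)\omega_nc^n$ at time $t_*$, where $\omega_n$ is the volume of the unit $n$-ball.

If $\eta_0\ll\eps c$, then $\mathbf x(U,\cdot)$ is a proper solution in $B_{(1-\eps)c}(y)$, with area at most $(1+2\eps)\omega_nc^n$ at all times. Apply the monotonicity formula for bounded mean curvature \cite{All72} to each of its slices. Their area ratios, normalized by $\omega_n$, are at most $1+C\eps$ in all balls of radius at most $c/2$ centered in $B_{\eps c}(y)$. For small $\eps$, the Gaussian density ratios at small scales near $y$ are therefore below $1+\eps_W$. Theorem \ref{white} bounds $|A|(p,t)$.

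\emph{Step 2.} Under the stability assumption, $|A|\le C$ on $M_{t_*}\cap B_{1/2}(x)$, uniformly for $\eta_0\le1$.

Otherwise, point picking gives rescaled flows with $H\to0$ whose final slices have $|A|(0)=1$, and are stable with $|A|\le2$ in balls exhausting $\R^{n+1}$. By Step 1 and the interior derivative estimates \cite{Eck04}, these slices subconverge smoothly. The limit is a complete stable minimal hypersurface with Euclidean area growth, and it is embedded by the maximum principle. For $n\le6$ such a hypersurface is flat \cite{SS81}, a contradiction.

Now decrease $\eta_0$, apply Step 1 at a scale comparable to $1/C$, and use the interior derivative estimates.
\end{proof}

\subsection{Proof of Theorem \ref{log}}

Assume that $0\in\CS$. Put $r_k=L^{-k}$ and $t_k=T-r_k^2$. For large $k$, let $\delta_k>0$ be the supremum of all $\delta\le1$ such that $M_{t_k}$ is $\delta$-separated at $(0,r_k)$.

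Fix a small $\sigma=\sigma(n,D)<e^{-\pi}$. For $l>k$, let $N_{k,l}$ be the largest number of disjoint open subsets of
\[
\mathcal A_k=\{\sigma r_k<|x|<(R+2)r_k\}
\]
in each of which $M_{t_l}$ is unstable. There is an integer $C_1=C_1(n,D)$ such that $\mathcal A_k$ and $\mathcal A_{k'}$ are disjoint for $|k-k'|\ge C_1$. Hence $\sum_kN_{k,l}\le C_1\ind(M_{t_l})$. Since $|\log(T-t_l)|=2l\log L$, it suffices to derive a contradiction from
\begin{equation}\label{few}
\sum_kN_{k,l}\le l/100\qquad\text{for all large }l .
\end{equation}

\emph{Step 1. A recursion.}
We claim that there is $c_1>0$ such that, if $k$ is large and $N:=N_{k,l}\le k$, then
\begin{equation}\label{rec}
\delta_{k+1}\ge2\min\Bigl\{\delta_k,\frac{c_1}{1+N}\Bigr\}.
\end{equation}
Rescale by $1/r_k$ about $(0,T)$, and let $t_*\in[-L^{-2},0)$ correspond to $t_l$. Put $\rho=\sigma/(1+N)$. The rescaled mean curvature is $O(L^{-k})$, so for large $k$ the condition on $H$ in Lemma \ref{backward} holds with $t_0=-2$.

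Consider the points $x$ with $2\sigma\le|x|\le R+1$ such that $M_{t_*}$ is unstable in $B_\rho(x)$. They are covered by $N$ balls of radius $2\rho$. Add $B_{2\sigma}$ to this list. For each ball take a cutoff function which equals one on it and is supported in its double. Let $u$ be the sum of these functions, multiplied by a time cutoff which vanishes at $t=-2$ and equals one for $t\ge-1$. By \eqref{evol} and $n\ge3$,
\[
\iint|\Box u|\le C(N\rho^{n-2}+\sigma^{n-2})\le C\sigma<\eps_*
\]
if $\sigma$ is small.

Let $\mathcal G$ be the set of points of the flow in $B_R\times[-1,-L^{-2}]$ where $u<1$. For $(x,t)\in\mathcal G$, Lemma \ref{backward} gives $|A|\le C/\rho$ and $|\partial_t\nu|=|\nabla H|\le C/\rho^2$ in $B_{\rho/4}(x)\times[-2,t_*]$.

It follows that $\nu\otimes\nu$ differs by at most $\vartheta$ at any two points of $\mathcal G$ within parabolic distance $c\rho$, for a small $c>0$. To see this, follow one point along the flow to the time of the other. If the two tangent planes then made a definite angle, the graphical disks through the two points would cross.

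Average the values of $\nu\otimes\nu$ on a $c\rho/4$-net of $\mathcal G$ with a partition of unity, as in Step 3 of the proof of Theorem \ref{align}. The resulting field $P$ shows that the flow is $(\rho/C,\eps_*)$-aligned. Corollary \ref{step} gives \eqref{rec}.

\emph{Step 2. Choice of a scale.}
By \eqref{few} and \eqref{rec} with $l=k+1$, there is $c'>0$ with $\delta_k\ge c'/k$ for all large $k$.

Let $J$ be large, and write $N_j=N_{j,3J}$ for $J\le j<3J$. By \eqref{few}, $N_j\le j$, and the intervals $(j-N_j,j+N_j)$ together contain fewer than $J$ integers. So there is $k\in[2J,3J)$ with $N_j\le|k-j|$ for all such $j$. In particular $N_k=0$. Iterating \eqref{rec} gives
\[
\delta_k\ge\min\Bigl\{2^{k-J}\frac{c'}J,\ \min_{J\le j<k}\frac{2^{k-j}c_1}{1+k-j}\Bigr\}\ge c_1
\]
for large $J$.

\emph{Step 3. The limit cone.}
Rescale by $1/r_k$ for these $k$, and let $J\to\infty$. A subsequence converges to a tangent flow, which is a static cone $\BC$ because $H\to0$.

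Since $N_k=0$, the rescaled slice at $t_*$ is stable in $\{\sigma<|x|<R+2\}$. Lemma \ref{backward} bounds $A$ and $\nabla A$ on compact subsets of this annulus for $-1\le t\le t_*$. Between these times, points move by $o(1)$. Hence the slices at $t_*$ converge in $C^2$ to the support of $\BC$ in the annulus, possibly with multiplicity. By the maximum principle, this support is a cone over a smooth embedded link. It is stable in the annulus, so it is a hyperplane by Lemma \ref{simons}.

Since $\delta_k\ge c_1$, Lemma \ref{mult} shows that $\BC$ has multiplicity one. This contradicts $0\in\CS$. \qed

\appendix
\section{A flatness lemma}\label{sA}

\begin{proof}[Proof of Lemma \ref{planes}]
By Allard's theorem, a subsequence converges to a stationary integral varifold $V$. We regard $V$ as a measure on pairs $(x,S)$, and identify a linear hyperplane $S$ with the orthogonal projection onto it.

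\emph{Step 1. The support is a union of hyperplanes.}
Let $\varphi(x,S)$ be smooth with compact support, and let $v\in\R^{n+1}$. The divergence theorem on $\Sigma_i$, applied to $\varphi(x,T_x\Sigma_i)v$, gives
\[
\Bigl|\int_{\Sigma_i}\bn_x\varphi\cdot v^\top\Bigr|\le C\int_{\Sigma_i\cap B_K}|A|\to0
\]
for a fixed large $K$. Hence $\int\bn_x\varphi\cdot Sv\,dV=0$, and $V$ is invariant under the maps $(x,S)\mapsto(x+Sv,S)$.

So the support of $V$ is a union of sets $\Pi\times\{S\}$, where $\Pi$ is an affine hyperplane parallel to $S$. The density of $V$ is at least one on each such $\Pi$. By \eqref{area}, there are only finitely many of them.

\emph{Step 2. The hypersurfaces almost cover each hyperplane.}
Let $\Pi=\{x\cdot e=c\}$ be one of them, let $\pi$ be the orthogonal projection onto $\Pi$, and let $\eps>0$ be small. Choose a cutoff function $\chi(x\cdot e,S)\ge0$ which equals one near $(c,e^\perp)$ and is supported in the $\eps$-neighborhood of this point. For small $\eps$ it vanishes near the rest of the support of $V$. Its derivative in the first variable then vanishes on the support of $V$, so $\int_{\Sigma_i\cap B_K}|\nabla\chi|\to0$ for every $K$.

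For $p\in\Pi$, let $g_i(p)$ be the sum of $\chi$ over $\Sigma_i\cap\pi^{-1}(p)$. This function is smooth, because $\pi$ is a local diffeomorphism on the support of $\chi$. By the area formula, every ball $B\subset\Pi$ satisfies
\[
\int_B|\nabla g_i|\to0,\qquad\liminf_i\int_Bg_i>0 .
\]
The Poincar\'e inequality gives $|B\cap\{g_i=0\}|\to0$.

\emph{Step 3. The hyperplanes do not cross.}
Suppose that two of them, $\Pi_1$ and $\Pi_2$, meet. Choose coordinates with $\Pi_1\cap\Pi_2=\{0\}\times\R^{n-1}\subset\R^2\times\R^{n-1}$. By Sard's theorem, for almost every $y$ in the unit ball of $\R^{n-1}$, the slice
\[
\gamma_{i,y}=\Sigma_i\cap(B_1^2\times\{y\})
\]
is a properly embedded curve in the unit disk. By the coarea formula, $\int\bigl(\int_{\gamma_{i,y}}|A|\bigr)dy\to0$.

Together with Step 2, this shows that for large $i$ we can choose $y$ with two properties. First, $\int_{\gamma_{i,y}}|A|<\eps$. Second, for $j=1,2$ there is a point $x_j\in\gamma_{i,y}$, within $2\eps$ of the center of the disk, at which the tangent plane of $\Sigma_i$ is $\eps$-close to $\Pi_j$.

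The normal varies by less than $\eps$ along each component of $\gamma_{i,y}$. So, for small $\eps$, the points $x_1$ and $x_2$ lie on different components. The component through $x_j$ is a graph of slope $O(\eps)$ over the line determined by $\Pi_j$, and it runs to the boundary of the disk in both directions. These two components must intersect, a contradiction.
\end{proof}

\end{document}
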